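\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\eps{\varepsilon}
\def\bR{{\mathbb R}}
\def\E{{\cal E}}
\def\B{{\cal B}}
\def\HH{{\cal H}}
\def\K{{\cal K}}
\def\X{{\cal X}}
\def\1{{\bf 1}}
\def\<{\langle}
\def\>{\rangle}
\def\Re{\operatorname{Re}}
\def\ran{\operatorname{ran}}
\def\qed{{\hfill $\Box$ \bigskip}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Small time asymptotics for quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Varadhan's formula, with an intrinsic distance of Connes type, for every symmetric quantum Markov semigroup on a von Neumann algebra with a finite trace. This is the noncommutative version of the Hino--Ram\'irez theorem. We also obtain small time large deviations for successive measurements, and show that the formula can fail when the trace is infinite.
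\end{abstract}

\section{Introduction}

The heat kernel $p(t,x,y)$ of the Laplacian on a compact Riemannian manifold determines the Riemannian distance through Varadhan's formula \cite{V},
\begin{equation}\label{e:1.1}
\lim_{t\downarrow 0} t\log p(t,x,y)=-d(x,y)^2/4 .
\end{equation}
Norris \cite{N} proved \eqref{e:1.1} on Lipschitz manifolds with measurable metrics. In infinite dimensions there is usually no kernel, and points are replaced by sets, as in Fang's work \cite{F} on the Ornstein--Uhlenbeck process. Building on \cite{R}, Hino and Ram\'irez \cite{HR} proved that every conservative symmetric diffusion semigroup on a probability space $(E,m)$ satisfies
\begin{equation}\label{e:1.2}
\lim_{t\downarrow 0} t\log \int_A P_t\1_B\,dm=-d(A,B)^2/4,
\end{equation}
where $d$ is the intrinsic distance of its Dirichlet form. Ariyoshi and Hino \cite{AH} allowed $m$ to be $\sigma$-finite, and ter Elst, Robinson and Sikora \cite{ERS} related the limit to wave propagation. Non-symmetric perturbations are treated in \cite{HM,FZ}.

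\medskip

All of these results concern the commutative algebra $L^\infty(E,m)$. Dirichlet forms on operator algebras have been studied since \cite{AHK}; see \cite{DL,CS}. The left side of \eqref{e:1.2} still makes sense there, with projections in place of sets. To our knowledge, it has not been known whether the limit exists in this setting, or which distance it computes. We answer both questions when the trace is finite.

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. We write $L^2=L^2(M,\tau)$, with inner product $\<b,c\>=\tau(b^*c)$ and norm $\|\cdot\|_2$. For $b\in M$, $\|b\|$ is the operator norm. Elements of $M$ act on $L^2$ by left multiplication.

\begin{definition}\rm
A symmetric quantum Markov semigroup is a semigroup $\{P_t;\,t\ge0\}$ of normal unital completely positive maps on $M$ such that
$$
\tau(bP_tc)=\tau((P_tb)c)\quad\hbox{and}\quad \lim_{t\downarrow0}\|P_tb-b\|_2=0\qquad\hbox{for } b,c\in M.
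$$
\end{definition}

On $L^2$ we have $P_t=e^{-tL}$ with $L\ge0$ self-adjoint. The Dirichlet form is $\E(b,c)=\<L^{1/2}b,L^{1/2}c\>$, and $\B=M\cap D(L^{1/2})$ is a unital $*$-algebra. Examples include heat semigroups on noncommutative tori and on bundles of matrix algebras, the fermionic and free Ornstein--Uhlenbeck semigroups, and the semigroups on group von Neumann algebras given by real conditionally negative definite functions.

\begin{definition}\label{D:1.2}\rm
A self-adjoint $a\in\B$ is called admissible if
\begin{description}
\item{(a)} $4\E(a,a^3)=3\E(a^2,a^2)$;
\item{(b)} $\Gamma_a(\rho):=\frac12\E(a,a\rho+\rho a)-\frac12\E(a^2,\rho)\le\tau(\rho)$ for every positive $\rho\in\B$.
\end{description}
The intrinsic distance between projections $p,q\in M$ is
$$
d(p,q)=\sup\{r\ge0:\ aq=0 \hbox{ and } ap=rp \hbox{ for some admissible } a\}\in[0,\infty].
$$
\end{definition}

Condition (b) says that the gradient of $a$ is at most one, as in Connes' distance formula \cite{C}. Condition (a) is an instance of the chain rule. It is automatic for a commutative diffusion, and $d$ is then the distance in \eqref{e:1.2}. In general it cannot be omitted. For $P_tb=e^{-t}b+(1-e^{-t})\tau(b)$ and $p=1-q\ne0,1$, small multiples of $p$ satisfy (b), although $\tau(pP_tq)$ is of order $t$.

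Our main result is that, with no further assumption,
\begin{equation}\label{e:1.3}
\lim_{t\downarrow0}t\log\tau(pP_tq)=-d(p,q)^2/4\qquad\hbox{for all projections } p,q\in M.
\end{equation}
When $P_t$ is a Gaussian average of automorphisms, as on a flat noncommutative torus, the limit can be read off from Laplace's method. The general case needs a different argument. The proof of \eqref{e:1.2} applies the chain rule to $\log P_t\1_B$ and truncates it by increasing functions. In $M$, an operator need not commute with its gradient, and increasing functions need not preserve order. The resolvent calculation that replaces the chain rule controls one part of the gradient of $\log P_tq$ under right multiplication, and the other part under left multiplication. Our main step, Lemma \ref{L:2.4}, exchanges the two multiplications modulo gradients of small operators. Its application relies on the finiteness of $\tau$. Indeed, in contrast with \cite{AH}, the result is false for infinite traces.

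Section \ref{S:2} proves a large deviation theorem for successive measurements, with a rate expressed through the wave operators $\cos(s\sqrt L)$. It rests on the weighted estimate in Proposition \ref{P:2.2}. In Section \ref{S:3} we identify the wave distance with $d$, which gives \eqref{e:1.3}, and we prove that $-4t\log P_tq$ itself converges. Section \ref{S:4} contains an application to free group factors and the counterexamples for infinite traces.

\section{Small time large deviations}\label{S:2}

Put $W_s=\cos(s\sqrt L)$. For $b\in L^2$, let $\ran(b)$ be the smallest projection $e\in M$ with $eb=b$. For a projection $q$ and $r>0$, define the $r$-neighborhood of $q$ by
$$
N_r(q)=\bigvee\big\{\ran(W_s(qy)):\ y\in L^2,\ 0\le s<r\big\}.
$$
It is increasing and left continuous in $r$, and $N_r(q)\ge q$. We set $N_0(q)=0$. Describing a quantum metric by neighborhoods of projections is an idea of Kuperberg and Weaver \cite{KW}.

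Fix projections $p_0,\dots,p_m$ and numbers $\delta_1,\dots,\delta_m>0$, and let
$$
h^0_t=p_0,\qquad h^j_t=p_j\,P_{\delta_jt}(h^{j-1}_t)\,p_j\quad(1\le j\le m).
$$
Then $\tau(h^m_t)$ is the probability, starting from the state $\tau$, that measurements of $p_0,\dots,p_m$ separated by the times $\delta_1t,\dots,\delta_mt$ all succeed. Call $(r_1,\dots,r_m)\in(0,\infty)^m$ feasible if the recursion
$$
e_0=p_0,\qquad e_j=\ran\big(p_jN_{r_j}(e_{j-1})\big)
$$
ends with $e_m\ne0$. We use the conventions $\log0=-\infty$ and $\inf\emptyset=\infty$.

\begin{theorem}\label{T:2.1}
We have $\lim_{t\downarrow0}t\log\tau(h^m_t)=-I$, where
$$
I=\inf\Big\{\sum_{j=1}^m\frac{r_j^2}{4\delta_j}:\ (r_1,\dots,r_m)\hbox{ is feasible}\Big\}.
$$
\end{theorem}

The lower bound comes from the next proposition. It turns smallness of $P_tq$ along any sequence of times tending to zero into a Gaussian bound at every fixed time $\sigma$.

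\begin{proposition}\label{P:2.2}
Let $q$ and $q_t$, $t>0$, be projections with $\|(1-q_t)q\|_2\to0$ as $t\downarrow0$. Then for $R,\sigma>0$ and $y_0\in qM$,
\begin{equation}\label{e:key}
\limsup_{t\downarrow0}\big\|\big(P_tq_t+e^{-R/t}\big)^{-t/\sigma}\,P_\sigma y_0\big\|_2\le\|y_0\|_2 .
\end{equation}
\end{proposition}

We shall follow the integrated maximum principle (see \cite{G}), with a weight made from the logarithm of the heat flow, the object studied in \cite{R,HR}. Two lemmas are needed first.

\medskip

We use the standard approximation of $\E$ by inner derivations; compare \cite{CS}. For $\eps>0$ put $L_\eps=(1-P_\eps)/\eps$ and $S_s=e^{-sL_\eps}$. Each $S_s$ is an average of powers of $P_\eps$, so it is unital and completely positive. Let $\HH=\HH_\eps$ be the Hilbert space obtained from $M\otimes M$ with the semi-inner product
$$
\<a\otimes b,\,a'\otimes b'\>=\frac1{2\eps}\,\tau\big(b^*P_\eps(a^*a')b'\big).
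$$
Multiplication on the left and on the right gives commuting bounded $*$-actions of $M$ on $\HH$. Write $\Omega=1\otimes1$ and $\partial b=b\Omega-\Omega b$. Then
\begin{equation}\label{e:der}
\partial(bc)=b\,\partial c+(\partial b)c,\qquad \<\partial b,\partial c\>=\<b,L_\eps c\>.
\end{equation}
Since $P_\eps$ is symmetric, $J(a\Omega b)=b^*\Omega a^*$ defines an antiunitary map. It satisfies $J\partial b=-\partial(b^*)$.

Let $x\in M$ be positive and invertible. Denote by $\alpha$ and $\beta$ the commuting operators of left and right multiplication by $x$ on $\HH$, and put $u=\log\alpha-\log\beta$. For continuous $f$ we have $\partial f(x)=(f(\alpha)-f(\beta))\Omega$. In particular $\partial\log x=u\Omega$.

\begin{lemma}\label{L:2.3}
Let $x=S_sx_0$ with $x_0$ positive and invertible, let $0<\gamma<1$, and put $w=x^{-\gamma/2}$ and
$$
\xi=w^{-1}\partial(w^2)\,w^{-1}=-2\sinh(\gamma u/2)\,\Omega .
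$$
There are vectors $\zeta,\zeta'\in\HH$, continuous in $s$, such that
\begin{description}
\item{\rm (i)} $\xi=\zeta+\zeta'$, $\ \zeta'=-J\zeta$, and $\|u^k\zeta\|,\|u^k\zeta'\|\le\|u^k\xi\|$ for $k=0,1$;
\item{\rm (ii)} for every $y\in M$,
$$
\tau\Big(y^*\frac{d(w^2)}{ds}\,y\Big)\le-\<\partial(yy^*),\partial(w^2)\>-\frac4\gamma\,\|\zeta wy\|^2 .
$$
\end{description}
\end{lemma}

\noindent{\bf Proof.} Let $G_\nu=(x+\nu)^{-1}$ and $m(d\nu)=\pi^{-1}\sin(\pi\gamma)\,\nu^{-\gamma}d\nu$ on $(0,\infty)$. Then
\begin{equation}\label{e:int}
\int G_\nu\,m(d\nu)=x^{-\gamma},\qquad \int G_\nu^3\,m(d\nu)=\frac{\gamma(1+\gamma)}2\,x^{-\gamma-2}.
\end{equation}
Define
$$
\zeta=\frac1{1+\gamma}\int w^{-1}xG_\nu\,(\partial G_\nu)\,w^{-1}m(d\nu),\qquad
\zeta'=\frac1{1+\gamma}\int w^{-1}(\partial G_\nu)\,xG_\nu\,w^{-1}m(d\nu).
$$
Clearly $\zeta'=-J\zeta$. We have $\partial G_\nu=D(\nu)\Omega$, where $D(\nu)=(\beta-\alpha)/((\alpha+\nu)(\beta+\nu))$. Moreover
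$$
\Big(\frac\alpha{\alpha+\nu}+\frac\beta{\beta+\nu}\Big)D(\nu)=2D(\nu)+\nu D'(\nu),
$$
and integration by parts shows that the $m$-integral of the right side is $(1+\gamma)\int D\,dm$. Hence $\zeta+\zeta'=\xi$. Both $\zeta$ and $\zeta'$ have the form $f(\alpha,\beta)\Omega$ with $f$ of the same sign as $\beta-\alpha$. The norm bounds in (i) therefore follow from the joint spectral theorem.

For (ii) we use the identity behind Choi's inequality for inverses \cite{Ch}. Expanding $(\partial G_\nu)y=G_\nu\Omega y-\Omega G_\nu y$ gives
\begin{eqnarray*}
\big\|G_\nu^{-1/2}(\partial G_\nu)y\big\|^2
&=&\frac1{2\eps}\,\tau\big(y^*\big[P_\eps G_\nu-G_\nu+G_\nu(P_\eps x-x)G_\nu\big]y\big)\\
&=&-\frac12\,\tau\Big(y^*\Big[L_\eps G_\nu+\frac{dG_\nu}{ds}\Big]y\Big).
\end{eqnarray*}
Let $\Lambda$ be the $m$-integral of the left side. By \eqref{e:der} and \eqref{e:int},
$$
\tau\Big(y^*\frac{d(w^2)}{ds}\,y\Big)=-\<\partial(yy^*),\partial(w^2)\>-2\Lambda .
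$$
For a unit vector $\psi\in\HH$, the Cauchy--Schwarz inequality and \eqref{e:int} give
$$
(1+\gamma)|\<\psi,\zeta wy\>|
=\Big|\int\big\<w^{-1}xG_\nu^{3/2}\psi,\ G_\nu^{-1/2}(\partial G_\nu)y\big\>\,m(d\nu)\Big|
\le\Big(\frac{\gamma(1+\gamma)}2\,\Lambda\Big)^{1/2}.
$$
Thus $\|\zeta wy\|^2\le\gamma\Lambda/2$, and (ii) follows. \qed

Writing $z=wy$, we now control $\|\zeta z\|=\|z^*\zeta'\|$. The energy estimate will involve $\zeta'z$ instead. The next lemma bridges this gap. Projecting away from gradients, as we do in its proof, is familiar from homogenization \cite{KV}. The new point is the commutation relation \eqref{e:comm}.

For each $n$, let ${\cal A}_n$ be a unital $C^*$-algebra with commuting unital left and right $*$-actions on a Hilbert space $\HH_n$. Let $\Omega_n\in\HH_n$, and put $\partial c=c\Omega_n-\Omega_nc$. Let $\ell_n\in{\cal A}_n$ be self-adjoint, and put $u_n\psi=\ell_n\psi-\psi\ell_n$. A sequence $\psi_n\in\HH_n$ is called tight if $\|\psi_n\|+\|u_n\psi_n\|$ is bounded.

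\begin{lemma}\label{L:2.4}
Let $0<\gamma_n\to0$. Suppose that $\zeta_n,\zeta_n',\eta_n\in\HH_n$ and $z_n\in{\cal A}_n$ satisfy the following conditions.
\begin{description}
\item{\rm (a)} $(\zeta_n)$ and $(\zeta'_n)$ are tight, and $\|\zeta_n+\zeta_n'+\gamma_n\partial\ell_n\|\to0$.
\item{\rm (b)} $\|z_n\|$, $\|\partial z_n\|$, $\|\partial z_n^*\|$ and $\|\eta_n\|$ are bounded.
\item{\rm (c)} $\<\eta_n,\partial c_n\>\to0$ whenever $\|c_n\|\to0$ and $\|\partial c_n\|$ is bounded.
\end{description}
Then
$$
|\<\eta_n,(\zeta_n+\zeta_n')z_n\>|\le\|\eta_n\|\big(\|\zeta_nz_n\|+\|z_n^*\zeta_n'\|\big)+o(1).
$$
\end{lemma}

\noindent{\bf Proof.} It suffices to prove the inequality in the limit along an arbitrary free ultrafilter. We work in the corresponding Hilbert space ultraproduct of the $\HH_n$, and drop the index $n$ from the class of a bounded sequence. For bounded continuous $f$, let $f(u)$ be the operator induced by $(f(u_n))$.

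Let $\K$ be the closure of the set of classes of tight sequences, and let $\Pi$ be the orthogonal projection onto $\K$. If $f$ is bounded and Lipschitz, then
\begin{equation}\label{e:cont}
f(ru)\psi\to f(0)\psi\quad\hbox{as } r\to0,\qquad\psi\in\K .
\end{equation}
The self-adjoint operator $(1+r^2u^2)^{-1}$, $r>0$, has its range in $\K$, so it vanishes on $\K^\perp$. Hence it converges strongly to $\Pi$ as $r\downarrow0$. In particular $\Pi$ commutes with every $f(u)$. By (a), the vector $\xi=\zeta+\zeta'$ lies in $\K$ and is the class of $(-\gamma_nu_n\Omega_n)$.

Let $\X$ be the closure of the set of classes of sequences $(\partial c_n)$ with $\|c_n\|=O(\gamma_n)$ and $\|\partial c_n\|=O(1)$. Let $Q$ be the orthogonal projection onto $\X^\perp$. Put $\rho_n=z_nz_n^*$, and let $A$ and $B$ be the positive operators induced by left and right multiplication by $\rho_n$. For $c_n$ as above,
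$$
\|(\partial c_n)z_n-\partial(c_nz_n)\|=\|c_n\partial z_n\|\to0 .
$$
So right multiplication by $z$ preserves $\X$. The same argument shows that $A$ and $B$ preserve $\X$. Being self-adjoint, they commute with $Q$.

We claim that $\Pi$ also commutes with $Q$. Write $[c,\psi]=c\psi-\psi c$. For $c\in{\cal A}_n$ and $v\in\bR$,
\begin{equation}\label{e:conj}
\partial\big(e^{iv\ell_n}ce^{-iv\ell_n}\big)=e^{ivu_n}\Big(\partial c+\big[c,(e^{-ivu_n}-1)\Omega_n\big]\Big),
\end{equation}
and $\|(e^{-ivu_n}-1)\Omega_n\|\le|v|\,\|\partial\ell_n\|\le C|v|/\gamma_n$. Take $c_n$ as in the definition of $\X$, and put
$$
c_n^{(r)}=\frac1{2r}\int_\bR e^{iv\ell_n}c_ne^{-iv\ell_n}\,e^{-|v|/r}\,dv .
$$
Then $\|c_n^{(r)}\|\le\|c_n\|$, and \eqref{e:conj} gives $\|\partial c_n^{(r)}-(1+r^2u_n^2)^{-1}\partial c_n\|\le Cr$ uniformly in $n$. Letting $r\downarrow0$ in the ultraproduct, we get $\Pi\X\subset\X$. This proves the claim. It follows that $\omega:=Q\xi$ belongs to $\K$.

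Next apply \eqref{e:conj} with $v=r$ and $c=\gamma_n\rho_n/r$. Since $\gamma_n\|\partial\rho_n\|\to0$, we obtain
$$
e^{iru}(A-B)\varphi(ru)\xi\in\X,\qquad\hbox{where } \varphi(v)=(1-e^{-iv})/v .
$$
Apply $\Pi$, commute it with $e^{iru}$, and let $r\downarrow0$. By \eqref{e:cont} and $\varphi(0)=i$, we find that $\Pi(A-B)\xi\in\X$. Applying $Q$ gives
\begin{equation}\label{e:comm}
\Pi A\omega=\Pi B\omega .
\end{equation}
Since $\omega\in\K$, this implies $\|A^{1/2}\omega\|=\|B^{1/2}\omega\|$. Since $B\omega\in\X^\perp$ and $\zeta'\in\K$, it also implies
$$
\<B\omega,\omega\>=\<B\omega,\xi\>=\<B\omega,\zeta\>+\<A\omega,\zeta'\>
\le\|B^{1/2}\omega\|\big(\|B^{1/2}\zeta\|+\|A^{1/2}\zeta'\|\big).
$$
In other words, $\|\omega z\|\le\|\zeta z\|+\|z^*\zeta'\|$. Finally $(\xi-\omega)z\in\X$, and $\eta\perp\X$ by (c). Hence $\<\eta,\xi z\>=\<\eta,\omega z\>$, and the lemma follows. \qed

\noindent{\bf Proof of Proposition \ref{P:2.2}.} Fix a sequence $t=t_n\downarrow0$ with $\gamma=\gamma_n:=2t/\sigma<1$. As $\eps\downarrow0$, $S_sb\to P_sb$ in $L^2$ for each $s$ and $b\in M$. Products and continuous functional calculus are $L^2$-continuous on norm bounded sets. We may therefore choose $\eps=\eps_n$ so that replacing $P$ by $S$ changes the norm on the left of \eqref{e:key} by at most $1/n$. We suppress $n$ from the notation, and constants below do not depend on it. For $0\le\theta\le1$ put
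$$
x(\theta)=S_{\theta t}\big(q_t+e^{-R/t}\big),\qquad y(\theta)=S_{\theta\sigma}y_0,
$$
$$
\ell=\log x,\qquad w=x^{-\gamma/2},\qquad z=wy,\qquad \eta=w\,\partial y .
$$
Let $\xi,\zeta,\zeta'$ be given by Lemma \ref{L:2.3}. We shall apply Lemma \ref{L:2.4} to the algebra $C([0,1];M)$ acting on $L^2([0,1];\HH_\eps)$, with $\Omega$ regarded as a constant function. The norm and inner product of this Hilbert space carry the subscript $*$.

Since $e^{-R/t}\le x\le2$, we have $\|w\|\le e^{R/\sigma}$ and $\gamma\|u\|\le C$. By \eqref{e:der},
$$
\frac1t\frac d{d\theta}\tau(\ell)=-\<\partial(x^{-1}),\partial x\>=\<\Omega,(2\cosh u-2)\Omega\>\ge\|u\Omega\|^2+\frac1{12}\|u^2\Omega\|^2 .
$$
As $\tau(1)=1$, we have $\tau(\ell(1))-\tau(\ell(0))\le\log2+R/t$. Consequently
\begin{equation}\label{e:apriori}
\gamma\|u\Omega\|_*+\gamma\|u^2\Omega\|_*\le C .
\end{equation}
On the spectrum of $u$ we have $|2\sinh(\gamma u/2)|\le C\gamma|u|$ and $|2\sinh(\gamma u/2)-\gamma u|\le C\gamma^2u^2$. So \eqref{e:apriori} and Lemma \ref{L:2.3}(i) give condition (a) of Lemma \ref{L:2.4}.

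The mean value theorem gives $\|\partial w\|_*\le C\gamma\|u\Omega\|_*\le C$. Also $\|y\|\le\|y_0\|$. Since $L_\eps$ is a function of $L$ and $L_\eps\le L$,
\begin{equation}\label{e:y}
2\sigma\int_0^{\theta_0}\|\partial y\|^2d\theta=\|y_0\|_2^2-\|y(\theta_0)\|_2^2\le\|y_0\|_2^2-\|P_{\theta_0\sigma}y_0\|_2^2 .
\end{equation}
Condition (b) follows from these bounds, the Leibniz rule and $\|\partial b^*\|=\|\partial b\|$.

For (c), let $\|c\|\to0$ with $\|\partial c\|_*$ bounded. Then
$$
\<\eta,\partial c\>_*=\<\partial y,\partial(wc)\>_*-\<\partial y,(\partial w)c\>_* ,
$$
and the last term tends to zero. Split the first integral at $\theta_0>0$. On $[\theta_0,1]$ the integrand is $\<L_\eps y,wc\>$. It tends to zero uniformly, because $\|L_\eps y\|_2\le\|y_0\|_2/(\theta_0\sigma)$ there. The integral over $[0,\theta_0]$ is small with $\theta_0$, uniformly in $n$, by \eqref{e:y} and the boundedness of $\|\partial(wc)\|_*$. This proves (c).

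Since $\|z^*\zeta'\|_*=\|\zeta z\|_*$, Lemma \ref{L:2.4} now gives
\begin{equation}\label{e:cross}
|\<\eta,\xi z\>_*|\le2\|\eta\|_*\|\zeta z\|_*+o(1).
\end{equation}
On the other hand, $\<L_\eps y,w^2y\>=\|\eta\|^2+\<\eta,\xi z\>$ by \eqref{e:der}. Using Lemma \ref{L:2.3}(ii) and $4t/\gamma=2\sigma$, we get
$$
\frac d{d\theta}\|z\|_2^2\le-t\<\partial(yy^*),\partial(w^2)\>-2\sigma\Big(\|\zeta z\|^2+\|\eta\|^2+\Re\<\eta,\xi z\>\Big).
$$
The integral of the first term over $[0,1]$ is $O(t)$. Hence, by \eqref{e:cross},
$$
\|z(1)\|_2^2-\|z(0)\|_2^2\le-2\sigma\big(\|\zeta z\|_*-\|\eta\|_*\big)^2+o(1)\le o(1).
$$
Finally $\|z(0)\|_2\le\|y_0\|_2+e^{R/\sigma}\|(1-q_t)q\|_2\|y_0\|$. This proves \eqref{e:key}. \qed

We also need the known equivalence between Gaussian bounds and finite propagation speed \cite{S}. We include a proof of the form used here.

\begin{lemma}\label{L:2.5}
Let $b\in M$ with $\|b\|\le1$, let $q$ be a projection, and let $r>0$. Then $bN_r(q)=0$ if and only if
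\begin{equation}\label{e:DG}
\|bP_t(qy)\|_2\le e^{-r^2/(4t)}\|y\|_2\qquad\hbox{for all } t>0,\ y\in M .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} By definition, $bN_r(q)=0$ means that $bW_s(qy)=0$ for all $y$ and $|s|<r$. In that case \eqref{e:DG} follows from
\begin{equation}\label{e:trans}
P_t=(4\pi t)^{-1/2}\int_\bR e^{-s^2/(4t)}W_s\,ds .
\end{equation}
Conversely, assume \eqref{e:DG}. Fix $f\in L^2$, $y\in M$ and $0<r'<r$, and put $g(s)=\<f,bW_s(qy)\>$. For $\lambda\ge1$,
$$
\Big|\int_0^\infty e^{-\lambda s}g(s)\,ds\Big|=\lambda\Big|\int_0^\infty e^{-\lambda^2t}\<f,bP_t(qy)\>\,dt\Big|\le Ce^{-\lambda r'} .
$$
So the entire function $\Phi(\lambda)=\int_0^{r'}e^{\lambda(r'-s)}g(s)\,ds$, which is of exponential type, is bounded on the real and imaginary axes. By the Phragm\'en--Lindel\"of and Liouville theorems it is constant. It tends to zero as $\lambda\to-\infty$. Hence $\Phi=0$, and $g=0$ on $[0,r']$. \qed

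\begin{corollary}\label{C:2.6}
Let $q,q_t$ be as in Proposition \ref{P:2.2}, and let $r>0$. Let $k_t$ be the spectral projection of $P_tq_t$ for the interval $[0,e^{-r^2/(4t)}]$. Then $\|k_tN_r(q)\|_2\to0$ as $t\downarrow0$.
\end{corollary}

\noindent{\bf Proof.} Take $R=r^2/4$. On the range of $k_t$, the weight in \eqref{e:key} is at least $2^{-t/\sigma}e^{R/\sigma}$. Thus
$$
\limsup_{t\downarrow0}\|k_tP_\sigma(qy)\|_2\le e^{-r^2/(4\sigma)}\|y\|_2\qquad\hbox{for } \sigma>0,\ y\in M .
$$
By weak lower semicontinuity of the norm, every weak$^*$ cluster point $k$ of $k_t$ as $t\downarrow0$ satisfies \eqref{e:DG}. Therefore $kN_r(q)=0$. It follows that $\|k_tN_r(q)\|_2^2=\tau(k_tN_r(q))\to0$. \qed

\noindent{\bf Proof of Theorem \ref{T:2.1}.} We begin with the lower bound. Say that a family $(h_t)$ of positive elements dominates a projection $q$ at cost $c$ if
$$
\lim_{t\downarrow0}\big\|\1_{[0,e^{-c'/t}]}(h_t)\,q\big\|_2=0\qquad\hbox{for every } c'>c .
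$$
Suppose this holds. Let $p$ be a projection, let $r,\delta>0$, and put $c_1=r^2/(4\delta)$. We claim that $\tilde h_t=pP_{\delta t}(h_t)p$ dominates $\ran(pN_r(q))$ at cost $c+c_1$.

Take $c<c'<c''$ and define
$$
q_t=\1_{(e^{-c'/t},\infty)}(h_t),\qquad f_t=\1_{(e^{-c_1/t},\infty)}(P_{\delta t}q_t),\qquad k_t=\1_{[0,e^{-(c''+c_1)/t}]}(\tilde h_t).
$$
Corollary \ref{C:2.6}, with $\delta t$ in place of $t$, gives $\|(1-f_t)N_r(q)\|_2\to0$. Since $\tilde h_t\ge e^{-(c'+c_1)/t}pf_tp$, we have
$$
\|k_tpf_t\|_2^2=\tau(k_tpf_tp)\le e^{-(c''-c')/t}.
$$
Hence $\|k_tpN_r(q)\|_2\to0$. For $b\in M$, the projection $\ran(b)$ lies in the $L^2$-closure of $bM$. So $\|k_t\ran(pN_r(q))\|_2\to0$, which is the claim.

The constant family $p_0$ dominates $p_0$ at cost zero. For a feasible $(r_1,\dots,r_m)$, the claim shows that $h_t^m$ dominates $e_m\ne0$ at cost $c=\sum r_j^2/(4\delta_j)$. For every $c'>c$ we then have $\tau(h^m_t)\ge e^{-c'/t}(\tau(e_m)-o(1))$. This gives $\liminf_{t\downarrow0}t\log\tau(h^m_t)\ge-I$.

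For the upper bound, fix $\kappa>0$ and an integer $K\ge1$. To a projection $q$ associate the partition of unity
\begin{equation}\label{e:shell}
F_j=N_{(j+1)\kappa}(q)-N_{j\kappa}(q)\quad(0\le j<K),\qquad F_K=1-N_{K\kappa}(q).
\end{equation}
Every positive $b$ satisfies $b\le(K+1)\sum_jF_jbF_j$. So if $h\ge0$ and $\ran(h)\le q$, then
$$
pP_{\delta t}(h)p\le(K+1)\sum_{j=0}^Kh_j,\qquad h_j=pF_jP_{\delta t}(h)F_jp\ge0 .
$$
Lemma \ref{L:2.5} gives $\|h_j\|_2\le e^{-(j\kappa)^2/(4\delta t)}\|h\|_2$. For $j<K$ we have $\ran(h_j)\le\ran(pN_{(j+1)\kappa}(q))$, and for $j=K$ we use $\ran(h_j)\le1$.

After $m$ such steps, $h^m_t$ is at most $(K+1)^m$ times a sum of positive terms indexed by $(j_1,\dots,j_m)$. The trace of each term is at most $\exp(-\sum_i(j_i\kappa)^2/(4\delta_it))$. A term vanishes unless some $j_i=K$ or the vector $((j_i+1)\kappa)_i$ is feasible. With $C=(\sum_i1/(4\delta_i))^{1/2}$, the triangle inequality gives
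$$
\limsup_{t\downarrow0}t\log\tau(h_t^m)\le-\min\Big\{\frac{K^2\kappa^2}{4\max_i\delta_i},\ \big(\sqrt I-C\kappa\big)_+^2\Big\}.
$$
Let $K\to\infty$ and then $\kappa\downarrow0$. \qed

\section{Small time asymptotics}\label{S:3}

Define the wave distance between projections by
$$
d_W(p,q)=\inf\{r>0:\ pN_r(q)\ne0\}.
$$
The family $N_r(q)$ determines a spectral measure on $[0,\infty]$. Let $D_q$ be the corresponding extended positive operator, so that $\1_{[0,r)}(D_q)=N_r(q)$. It plays the role of the distance function from $q$.

\begin{theorem}\label{T:3.1}
For all projections $p,q\in M$ we have $d(p,q)=d_W(p,q)$ and
\begin{equation}\label{e:3.1}
\lim_{t\downarrow0}t\log\tau(pP_tq)=-\frac{d(p,q)^2}4 .
\end{equation}
Moreover, for every continuous $f:[0,\infty]\to\bR$,
\begin{equation}\label{e:3.2}
\lim_{t\downarrow0}\big\|f(-4t\log P_tq)-f(D_q^2)\big\|_2=0 .
\end{equation}
\end{theorem}

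Theorem \ref{T:2.1} with $m=1$ and $\delta_1=1$ gives \eqref{e:3.1} with $d_W$ in place of $d$. The upper and lower bounds in \eqref{e:3.1} thus amount to $d\le d_W$ and $d\ge d_W$. Both use the following description of admissible elements, which is a form of Davies' exponential perturbation method \cite{D}.

\begin{lemma}\label{L:3.2}
For a self-adjoint $a\in M$ the following are equivalent.
\begin{description}
\item{\rm (i)} $a$ is admissible.
\item{\rm (ii)} $\|e^{\mu a}P_ty\|_2\le e^{\mu^2t}\|e^{\mu a}y\|_2$ for all $y\in M$, $\mu\in\bR$ and $t>0$.
\item{\rm (iii)} $\Re\<e^{\mu a}z,P_t(e^{-\mu a}z)\>\le e^{\mu^2t}\|z\|_2^2$ for all $z\in M$, $\mu\in\bR$ and $t>0$.
\end{description}
\end{lemma}

\noindent{\bf Proof.} We use the derivations of Section \ref{S:2} and let $\eps\downarrow0$. An element $b\in M$ lies in $\B$ exactly when $\|\partial b\|$ stays bounded, and $\<\partial b,\partial c\>\to\E(b,c)$ on $\B$. In particular, Lipschitz functions of self-adjoint elements of $\B$ lie in $\B$.

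Let $v\psi=a\psi-\psi a$ on $\HH_\eps$, so that $\partial a=v\Omega$. If $a,z\in\B$, the Leibniz rule and the symmetry $J$ give
\begin{equation}\label{e:loc}
4\E(a,a^3)-3\E(a^2,a^2)=\lim_{\eps\downarrow0}\|v^2\Omega\|^2,\qquad \Gamma_a(zz^*)=\lim_{\eps\downarrow0}\|(\partial a)z\|^2 .
\end{equation}
Suppose that $a$ satisfies Definition \ref{D:1.2}(a). Since $e^{-\mu a}\partial(e^{\mu a})=(1-e^{-\mu v})\Omega$ and $\|v^2\Omega\|\to0$, we have
$$
\partial(e^{\pm\mu a}z)=e^{\pm\mu a}\big(\partial z\pm\mu(\partial a)z+o(1)\big).
$$
Taking the inner product of these two vectors yields
\begin{equation}\label{e:twist}
\Re\E(e^{\mu a}z,e^{-\mu a}z)=\E(z,z)-\mu^2\Gamma_a(zz^*).
\end{equation}

Assume (i), and put $z=e^{\mu a}P_ty\in\B$. By \eqref{e:twist},
$$
\frac d{dt}\|z\|_2^2=-2\Re\E(e^{\mu a}z,e^{-\mu a}z)\le2\mu^2\|z\|_2^2 ,
$$
which gives (ii). Clearly (ii) implies (iii).

Assume (iii). Then
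\begin{equation}\label{e:form}
\Re\<\partial(e^{\mu a}z),\partial(e^{-\mu a}z)\>\ge-\eps^{-1}(e^{\mu^2\eps}-1)\|z\|_2^2 .
\end{equation}
For $z=1$ the left side is $-\<\Omega,(2\cosh\mu v-2)\Omega\>$. Hence
$$
\limsup_{\eps\downarrow0}\Big(\|v\Omega\|^2+\frac{\mu^2}{12}\|v^2\Omega\|^2\Big)\le1\qquad\hbox{for every }\mu\ne0 .
$$
So $a\in\B$, and $a$ satisfies (a) by \eqref{e:loc}. For $z\in\B$, \eqref{e:twist} and \eqref{e:form} give $\Gamma_a(zz^*)\le\|z\|_2^2+\mu^{-2}\E(z,z)$. Let $\mu\to\infty$. To obtain (b), take $z=(\rho+\kappa)^{1/2}$ and let $\kappa\downarrow0$. \qed

\begin{proposition}\label{P:3.3}
For all projections $p,q$, we have $d(p,q)\le d_W(p,q)$.
\end{proposition}

\noindent{\bf Proof.} Let $a$ be admissible with $aq=0$ and $ap=rp$, where $r>0$. Lemma \ref{L:3.2}(ii) gives $\|pP_t(qy)\|_2\le e^{\mu^2t-\mu r}\|y\|_2$. Choose $\mu=r/(2t)$. By Lemma \ref{L:2.5}, $pN_r(q)=0$, so $r\le d_W(p,q)$. \qed

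\begin{proposition}\label{P:3.4}
For every projection $q$ and $r>0$, the operator $\min(D_q,r)$ is admissible. Consequently $d(p,q)\ge d_W(p,q)$.
\end{proposition}

\noindent{\bf Proof.} We first prove the triangle inequality
\begin{equation}\label{e:tri}
N_{r_2}(N_{r_1}(q))\le N_{r_3}(q)\qquad\hbox{for } r_1,r_2>0 \hbox{ and } r_3>r_1+r_2 .
\end{equation}
Apply Theorem \ref{T:2.1} with $p_0=q$, $p_1=1$, $p_2=1-N_{r_3}(q)$ and $\delta_j=r_j$. By Lemma \ref{L:2.5},
$$
\tau(h^2_t)=\tau(p_2P_{(r_1+r_2)t}\,q)\le\exp\Big(-\frac{r_3^2}{4(r_1+r_2)t}\Big).
$$
So $I>(r_1+r_2)/4$, and $(r_1,r_2)$ is not feasible. This is \eqref{e:tri}.

Put $a=\min(D_q,r)$. Fix $s\in\bR$ and $z\in M$ with $\|z\|_2=1$. The entire function
$$
g(\lambda)=\big\<z,\ e^{i\lambda a}W_s(e^{-i\lambda a}z)\big\>
$$
is real and bounded by one in absolute value on $\bR$. Use the partition \eqref{e:shell} with $\kappa=r/K$. On the range of $F_j$ we have $j\kappa\le a\le(j+1)\kappa$. By \eqref{e:tri} and self-adjointness, the operator $F_iW_sF_j$ on $L^2$ vanishes when $(|i-j|-1)\kappa>|s|$. Therefore
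$$
|g(\lambda)|\le(K+1)^2e^{(|s|+2\kappa)|\lambda|}.
$$
As $K$ is arbitrary, $g$ has exponential type at most $|s|$.

An inequality of Duffin and Schaeffer \cite[\S6.2]{B} states that an entire function of exponential type at most $T$, which maps $\bR$ into $[-1,1]$, satisfies $|g(\lambda)|\le\cosh(T\operatorname{Im}\lambda)$. Thus $|\<e^{\mu a}z,W_s(e^{-\mu a}z)\>|\le\cosh(\mu s)$. Integrating as in \eqref{e:trans} gives Lemma \ref{L:3.2}(iii). So $a$ is admissible.

We have $aq=0$, and $ap=rp$ whenever $pN_r(q)=0$. This gives the last assertion. \qed

\noindent{\bf Proof of Theorem \ref{T:3.1}.} Propositions \ref{P:3.3} and \ref{P:3.4} give $d=d_W$, and hence \eqref{e:3.1}. For \eqref{e:3.2}, fix $r>0$ and let $e_t=\1_{[0,r^2)}(-4t\log P_tq)$. Corollary \ref{C:2.6} gives $\tau(e_tN_r(q))\to\tau(N_r(q))$. Since $e_t\le e^{r^2/(4t)}P_tq$, Lemma \ref{L:2.5} gives $\tau((1-N_{r'}(q))e_t)\to0$ for $r'>r$. Therefore
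$$
\limsup_{t\downarrow0}\|e_t-N_r(q)\|_2^2\le\tau(N_{r'}(q))-\tau(N_r(q)).
$$
So $e_t\to N_r(q)$ in $L^2$ for all but countably many $r$. Uniform approximation of $f$ by step functions whose jumps avoid the exceptional values of $r^2$ completes the proof. \qed

\section{Examples}\label{S:4}

We first show how the intrinsic description of $d$ can be used to compute the limit.

\begin{example}\rm
Let $M$ be the von Neumann algebra of the free group on $g_1,\dots,g_k$, and let $P_t\lambda_g=e^{-t|g|}\lambda_g$ be Haagerup's semigroup \cite{H}. Then
$$
\lim_{t\downarrow0}t\log\tau(pP_tq)=0\qquad\hbox{for all nonzero projections } p,q .
$$
Indeed, $\E(b,b)=\|\nabla b\|^2$, where $\nabla$ is the closed derivation into $k$ copies of $L^2\otimes L^2$ that sends $\lambda_{g_i}$ to $\lambda_{g_i}\otimes1$ in the $i$th copy. The Leibniz rule holds on $\B$ \cite{DL}. If $a$ is admissible, the calculation in \eqref{e:loc} gives $a\nabla a=(\nabla a)a$. The components of $\nabla a$ are thus Hilbert--Schmidt operators commuting with $a$, so they are supported on the eigenspaces of $a$. Also $\nabla f(a)=f'(a)\nabla a$ for $f\in C^1$. Choose $f_j\to0$ uniformly with $f_j'\to\1_{\{c\}}$ boundedly. Since $\nabla$ is closed, $\1_{\{c\}}(a)\nabla a=0$ for every $c$. Hence $\nabla a=0$, so $a$ is scalar and $d(p,q)=0$.
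\end{example}

In the remaining examples $M$ is the algebra of all bounded operators on a Hilbert space, $\tau$ is the usual trace, and $p,q$ have finite rank. The definitions of $N_r(q)$ and $d_W$ apply unchanged.

\begin{example}\rm
{\it The formula can fail for a unital semigroup.} Let $e_{ij}$, $0\le i,j\le2$, be the matrix units of $M_3({\mathbb C})$, and put $X_j=e_{0j}+e_{j0}$ for $j=1,2$. Then $G=X_1^2+X_2^2={\rm diag}(2,1,1)$. On ${\mathbb C}^3\otimes L^2(\bR)$ let $V_j=X_j\otimes D$ with $D=-i\,d/dx$, and let
$$
Lb=\sum_{j=1}^2[V_j,[V_j,b]] .
$$
The $V_j$ commute with $\1_{[-n,n]}(D)$ and are bounded on its range. The unital completely positive semigroups on these corners are compatible, so they define a unital, completely positive, $\tau$-symmetric semigroup on $M$. For Hilbert--Schmidt operators with matrix valued kernels $y(x,x')$, its form is
$$
\E(y,y)=\sum_j\iint\big|X_j\,\partial_xy+(\partial_{x'}y)X_j\big|^2dx\,dx' .
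$$
Let $p$ and $q$ project onto ${\mathbb C}^3\otimes f$ and ${\mathbb C}^3\otimes g$, where $f=\1_{[1,2]}$ and $g=\1_{[-1,0]}$.

Let $\kappa$ be the maximum of $\frac14\sum_j|X_jy+yX_j|^2$ over matrices $y$ of unit Hilbert--Schmidt norm. This expression is at most $\frac12{\rm tr}(y^*Gy+yGy^*)\le2$. Equality would force $y$ to be a multiple of $e_{00}$ that commutes with the $X_j$, which is impossible. So $\kappa<2$. Let $\phi$ be the function $(x+x')/2$ truncated to $[0,1]$. Then $\Re\E(e^{\mu\phi}y,e^{-\mu\phi}y)\ge-\kappa\mu^2\|y\|_2^2$. Since $\phi=0$ on the support of the kernel of $q$ and $\phi=1$ on that of $p$, Davies' method gives
$$
\tau(pP_tq)\le3e^{-1/(4\kappa t)} .
$$

Now suppose that $pW_s(qy)=0$ for all $y$. Test with kernels $e_{00}\,g(x)h(x')$ and take the Fourier transform in $x'$. By continuity of the multiplier, we may evaluate at frequency zero, where $L$ acts as left multiplication by $GD^2$. We obtain $\<f,\cos(\sqrt2sD)g\>=0$. This is false for $1<\sqrt2s<3$, so $d_W(p,q)\le1/\sqrt2$. Therefore
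$$
\limsup_{t\downarrow0}t\log\tau(pP_tq)\le-\frac1{4\kappa}<-\frac18\le-\frac{d_W(p,q)^2}4 .
$$
\end{example}

\begin{example}\rm
{\it If only $P_t1\le1$ is assumed, the limit need not exist.} Let $H$ be multiplication by the variable on $L^2(0,\infty)$, and put $P_tb=e^{-tH}be^{-tH}$. This semigroup is completely positive and $\tau$-symmetric. Consider
$$
\varphi(t)=\frac t{1+t}\,\sin\log\frac t{1+t}=\operatorname{Im}\sum_{k\ge1}(-1)^k\binom{1+i}k(1+t)^{-k}.
$$
The coefficients are absolutely summable, so $\varphi$ is the Laplace transform of an integrable function. Hence $\varphi(t)=c\<f,e^{-tH}g\>$ for some unit vectors $f,g$ and some $c>0$. If $p,q$ project onto $f,g$, then $\tau(pP_tq)=c^{-2}\varphi(t)^2$. As $t\downarrow0$, the function $t\log\tau(pP_tq)$ has upper limit $0$ and lower limit $-\infty$.
\end{example}

We do not know whether the limit always exists for unital semigroups when the trace is infinite.

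\end{document}
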